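\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\newtheorem{Theorem}{Theorem}

\title{Optimal mean running time of quantum search under a priori probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the location of the marked item in an unsorted database follows a
known probability distribution, quantum search can be made faster on
average. For a general distribution, the best possible mean running
time has been known only up to a constant factor. We show that it is
governed by the value $\Phi$ of an explicit convex program. First, for
every distribution the minimum mean number of queries equals $\Phi/2$
up to an additive absolute constant. Second, for Hamiltonian evolution
with an oracle of unit strength, a model that contains adiabatic
search, the minimum mean time is $\Phi+O(\sqrt{\Phi})$. Third, we find
the best constants in Montanaro's bounds. Up to an additive constant,
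the mean number of queries for probabilities $p_1\geq p_2\geq\cdots$
lies between $0.964\ldots$ and $1.550\ldots$ times $\sum_xp_x\sqrt{x}$,
and neither number can be improved. The previous constants were $0.206$
and $\pi e$.
\end{abstract}

\maketitle

Grover's algorithm \cite{GROVER97} locates one marked item among $N$
with about $\frac{\pi}{4}\sqrt{N}$ queries, and no algorithm with a
fixed number of queries does better \cite{BBBV97,ZALKA99}. The
quadratic speedup is also available in continuous time, either from a
constant Hamiltonian \cite{FG98} or from adiabatic evolution
\cite{FGGS00,RC02}. If the algorithm may measure and stop early, its
mean running time is smaller. Restarting gives $0.690\sqrt{N}$ queries
\cite{BBHT98}. Building on earlier uses of weak measurement
\cite{MIZEL09,AH22}, Fang and Heunen \cite{FH26} recently obtained
$(\frac{\pi}{8}+\frac14)\sqrt{N}$, and a matching lower bound is
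announced in \cite{SENGE26} (see also \cite{SHIROBOKOV26} for parallel
queries). These results treat all items as equally likely.

Suppose instead that item $x$ is the marked one with a known
probability $p_x$, where $p_1\geq\dots\geq p_N>0$. Wei and Ying
\cite{WY04} put this information into the initial state of adiabatic
search. They obtained the mean running time
$\frac{\pi}{2\varepsilon}\sum_x\sqrt{p_x}$, where $\varepsilon\ll1$ is
the adiabatic parameter. Montanaro \cite{MONTANARO09} proved that the
minimum mean number of queries $Q(p)$ satisfies
\begin{equation}\label{mont}
0.206\,\mu-1\leq Q(p)\leq\pi e\,\mu,\qquad \mu=\sum_xp_x\sqrt{x},
\end{equation}
and his algorithm was analyzed through R\'enyi entropy in \cite{GMN23}.
He, Zhang and Sun \cite{HZS20} found the best success probability for a
fixed number of queries, and modified Grover algorithms were optimized
in \cite{CT22,HP23}. To our knowledge, the leading term of $Q(p)$ has
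remained open for nonuniform $p$, and the two sides of (\ref{mont})
differ by a factor above $40$. Here we determine $Q(p)$ for every $p$
up to an additive constant. We also determine the leading term of the
optimal time in the Hamiltonian setting of \cite{WY04}, and the best
constants in (\ref{mont}). The new ingredient of the query algorithm is
a measurement that changes the reflection state of the Grover iteration
during the run, without a query and without a restart.

We first describe the two models. The computer has an index register
with basis $|1\rangle,\dots,|N\rangle$ and any workspace. The marked
item is $m$. Operations that do not depend on $m$, including
measurements, are free. An algorithm must stop with probability one and
must always output $m$. In the query model, a query applies
$O_m=I-2\Pi_m$, where $\Pi_m=|m\rangle\langle m|\otimes|1\rangle\langle1|$
and the second factor is a control qubit. This is the usual bit oracle
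up to Hadamard gates. The quantity $Q(p)$ is the infimum of the number
of queries, averaged over $m$ and over the measurement outcomes.

In the Hamiltonian model the system evolves under
\begin{equation}\label{ham}
H_D(t)-|m\rangle\langle m|\otimes G(t),\qquad\|G(t)\|\leq1.
\end{equation}
Here $H_D$ and $G$ are Hermitian, piecewise continuous and independent
of $m$. Free operations are applied at prescribed times, finitely many
in each bounded interval. We write $T(p)$ for the infimum of the mean
time. The adiabatic Hamiltonians of \cite{RC02,WY04} have the form
(\ref{ham}), with $G$ the interpolation parameter. A bound on $G$ is
necessary, since scaling the Hamiltonian up scales the time down
\cite{DKK02,WY04}.

In either model we may keep all measurement records coherently. The
branch in which the algorithm has not yet stopped is then an
unnormalized vector, which we call the {\it running vector}. Each free
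operation acts on it as a contraction that does not depend on $m$.

Next we define the program. A {\it track} is a triple $(a,S,\omega)$ of
nonnegative functions of $t\geq0$, with $a$ locally absolutely
continuous, $\omega$ locally square integrable, and $a,S$
nonincreasing, such that
\begin{equation}\label{track}
a(0)=1,\quad a^2\leq S\leq1,\quad-\dot a\leq\omega b\ \ \mbox{a.e.},
\end{equation}
where $b=\sqrt{S-a^2}$. One may picture a plane vector $(a,b)$ that
turns with angular speed at most $\omega$, and whose second component
may be reduced at any moment. Its squared length $S$ stands for the
probability that the search is still running. A {\it plan} consists of
one track for each item, with $\sum_x\omega_x^2\leq1$. We put
\begin{equation}\label{phi}
R(t)=\sum_xp_xS_x(t),\qquad
\Phi(p)=\inf_{\rm plans}\int_0^\infty R(t)\,dt,
\end{equation}
and call the integral the cost of the plan. After $\omega$ is
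eliminated, the speed constraint reads
$\sum_x\dot a_x^2/(S_x-a_x^2)\leq1$. The function $z^2/v$ is convex and
decreasing in $v$, and $S-a^2$ is concave, so (\ref{phi}) is a convex
program.

Two simple operations on tracks will be used. The first is a change of
clock. Suppose $N$ tracks and $F=\sum_x\omega_x^2$ satisfy only
$\int_0^tF\leq t+2\delta$ for all $t$, with $\delta\geq0$. In the new
time $t'=\int_0^t(1+F)/2$, the squared speeds add up to
$4F/(1+F)^2\leq1$. Since $t'\leq t+\delta$ and $R$ is nonincreasing,
\begin{equation}\label{clock}
\Phi(p)\leq\delta+\int_0^\infty R\,dt.
\end{equation}

The second is sampling. A {\it staged plan} consists of numbers
$1=a_{x,0}\geq\dots\geq a_{x,n}=0$ and
$1=S_{x,1}\geq\dots\geq S_{x,n}>0$ with $S_{x,j}\geq a_{x,j-1}^2$. In
stage $j$ the vector of item $x$ has squared length $S_{x,j}$ and turns
uniformly through the angle
$$\theta_{x,j}=\int_{a_{x,j}}^{a_{x,j-1}}\frac{da}{\sqrt{S_{x,j}-a^2}}.$$
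The stage lasts $\|\theta_j\|=(\sum_x\theta_{x,j}^2)^{1/2}$, and
$S_x=0$ after the last stage. This is a plan of cost
$\sum_jR_j\|\theta_j\|$, where $R_j=\sum_xp_xS_{x,j}$.

Now take any plan of finite cost. At an arbitrarily small extra cost we
make all $S_x$ positive, by raising them to
$\max(S_x,\epsilon e^{-t})$. Let $C$ be the resulting cost. For $L>0$
set $a_{x,j}=a_x(jL)$ for $j<n$, and $S_{x,j}=S_x((j-1)L)$. By
(\ref{track}), $\theta_{x,j}\leq\int_{(j-1)L}^{jL}\omega_x$ for $j<n$.
Minkowski's inequality and the monotonicity of $R$ give
\begin{equation}\label{sample}
\begin{split}
&\|\theta_j\|\leq L\ \ (j<n),\qquad\|\theta_n\|\leq\tfrac{\pi}{2}\sqrt{N},\\
&\sum_jR_j\leq1+\frac{C}{L},\qquad R_n\leq\frac{C}{(n-1)L}.
\end{split}
\end{equation}
Letting $n\to\infty$ and then $L\to0$, we see that staged plans come
arbitrarily close to $\Phi$.

The query algorithm rests on the following description of nearly
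optimal plans. Its essential point is that the speeds are proportional
to weights $w_x$ that never increase.

\begin{Theorem}
For every $\epsilon>0$ there are $U>0$ and nonnegative functions
$w_x,S_x,y_x,a_x$ of $u\geq0$ with the following properties. The
functions $w_x$ and $S_x$ are nonincreasing right-continuous step
functions, and $y_x$ and $a_x$ are continuous. We have
$S_x(0)=a_x(0)=1$, $y_x(0)=0$ and
$$a_x^2+w_x^2y_x^2\leq S_x.$$
Except at finitely many points,
$$\frac{dy_x}{du}=a_x,\qquad\frac{da_x}{du}=-w_x^2y_x.$$
The function $R=\sum_xp_xS_x$ equals $(\sum_xw_x^2)^{1/2}$, is positive
exactly on $[0,U)$, and satisfies
$$\int_0^\infty R^2\,du\leq\Phi(p)+\epsilon.$$
\end{Theorem}

{\it Proof.} Take a staged plan of cost at most $\Phi+\epsilon$. Keep
the $S_{x,j}$ fixed and minimize the cost over the compact set of
admissible $a_{x,j}$. If a stage has $\|\theta_j\|=0$, delete it and
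minimize again. This ends with a minimizer in which every
$\|\theta_j\|$ is positive. There the cost is a smooth function of the
angles, with partial derivatives
$$w_{x,j}=R_j\theta_{x,j}/\|\theta_j\|.$$

Fix $x$ and omit it from $a$, $S$ and $w$. Let $J$ be the first index
with $a_J=0$. Then $w_J>0$, and $w_j=0$ for $j>J$. We show by downward
induction that for $1\leq j<J$,
\begin{equation}\label{snell}
w_j\geq w_{j+1}>0,\quad
\frac{\sqrt{S_j-a_j^2}}{w_j}=\frac{\sqrt{S_{j+1}-a_j^2}}{w_{j+1}}.
\end{equation}
Since $w_{j+1}>0$, we have $a_j>a_{j+1}$, so $a_j$ may be lowered by a
small $\eta>0$. This adds $\delta_j$ to the angle of stage $j$ and
removes $\delta_{j+1}$ from the angle of stage $j+1$, where
$$\delta_i=\int_{a_j-\eta}^{a_j}\frac{da}{\sqrt{S_i-a^2}},\qquad
0<\delta_j\leq\delta_{j+1}.$$
By minimality, $w_j\delta_j\geq(w_{j+1}-o(1))\delta_{j+1}$ as
$\eta\to0$. Hence $w_j\geq w_{j+1}>0$, and so
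$a_j<a_{j-1}\leq\sqrt{S_j}$. It follows that $\delta_j=O(\eta)$, and
then $\delta_{j+1}=O(\eta)$, which forces $a_j<\sqrt{S_{j+1}}$. Thus
$a_j$ may also be raised. The derivative of the cost with respect to
$a_j$ therefore vanishes, which is the equality in (\ref{snell}).

Now let stage $j$ occupy a $u$-interval of length $\|\theta_j\|/R_j$,
and let $U$ be the total length. On this interval put $w=w_j$ and
$S=S_j$, and for $u\geq U$ put $w=S=0$. The vector $(a,b)$ turns with
speed $w$, so $da/du=-wb$ and $db/du=wa$. Define $y=b/w$ in the first
$J$ stages, and keep $y$ constant afterwards, when $a=w=0$. By
(\ref{snell}), $y$ is continuous and $w$ is nonincreasing. Finally,
$\sum_xw_{x,j}^2=R_j^2$ and $\int R^2du=\sum_jR_j\|\theta_j\|$.
\hfill $\Box$

We can now prove the main result.

\begin{Theorem}
For every $N$ and every distribution $p$,
$$-2\leq Q(p)-\frac{\Phi(p)}{2}\leq7+80\sqrt{p_1}\Big(2+\ln\frac{1}{p_1}\Big).$$
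The right side is at most $167$, and it tends to $7$ as $p_1\to0$.
\end{Theorem}

{\it Proof.} For the lower bound we compare with the run in which no
item is marked, as in \cite{BBBV97,ZALKA99}. Take any algorithm. Let it
check its answer with one more query, and idle forever if the check
fails. With no marked item it never stops, so its running vector
$|\chi_k\rangle$ before query $k+1$ is a unit vector.

Fix $m$, let $|\xi_k\rangle$ be the corresponding running vector when
$m$ is marked, and put
$$S_k=\|\xi_k\|^2,\quad z_k=|\langle\chi_k|\xi_k\rangle|,\quad
q_{m,k}=\|\Pi_m\chi_k\|^2.$$
Then $S_0=z_0=1$ and $\sum_mq_{m,k}\leq1$, and the expected number of
queries is $\sum_{k\geq0}S_k$. A contraction $\Gamma$ that preserves
the norm of $|\chi\rangle$ satisfies
$\Gamma^\dagger\Gamma|\chi\rangle=|\chi\rangle$, so it preserves inner
products with $|\chi\rangle$. Hence
$z_{k+1}=|\langle\chi_k|O_m|\xi_k\rangle|$.

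Let $a_k=\min_{i\leq k}z_i$, and define $\phi_k\in[0,\pi/4]$ by
$$2\phi_k=\arccos\frac{a_{k+1}}{\sqrt{S_k}}-\arccos\frac{a_k}{\sqrt{S_k}},$$
with $\phi_k=0$ if $S_k=0$. If $\phi_k>0$, then $a_{k+1}=z_{k+1}$,
while $a_k\leq z_k$. By the triangle inequality for angles between
rays, $2\phi_k$ is at most the angle $\arccos|1-2q_{m,k}|$ between
$|\chi_k\rangle$ and $O_m|\chi_k\rangle$. Therefore
$\sin^2\phi_k\leq q_{m,k}$.

We build a track for $m$ from consecutive pieces. In piece $k$ the
vector has squared length $S_k$ and turns uniformly through $2\phi_k$
in the time $\ell_k=2\phi_k^2/\sin^2\phi_k$, with $\ell_k=2$ if
$\phi_k=0$. The piece lasts at least $2$, and on it
$\int\omega_m^2=2\sin^2\phi_k\leq2q_{m,k}$. Consequently
$$\int_0^t\omega_m^2\leq\int_0^tq_{m,\lfloor t'/2\rfloor}\,dt'.$$
Summing over $m$ shows that (\ref{clock}) applies with $\delta=0$.
Moreover
$$\ell_k\leq2+2\tan^2\phi_k\leq2+2\sin^22\phi_k.$$
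If the piece starts at the angle $\varphi\leq\pi/2-2\phi_k$, then
$$a_k^2-a_{k+1}^2=S_k\sin2\phi_k\sin(2\varphi+2\phi_k)\geq S_k\sin^22\phi_k.$$
So $\sum_kS_k\ell_k\leq2\sum_kS_k+2$. Averaging over $m$ gives
$\Phi\leq2(Q+1)+2$, which is the lower bound.

For the upper bound, take the functions of Theorem 1. Put
$u_{-1}=u_0=0$ and
$$\lambda_k=R(u_{k-1}),\qquad u_{k+1}=u_k+2/\lambda_k.$$
Let $K$ be the first index with $u_K\geq U$. For $0\leq k\leq K$ we
have $\lambda_k>0$, and we define unit vectors $|\psi_k\rangle$ by
$$v_{x,k}=w_x(u_{k-1}),\quad s_{x,k}=\frac{v_{x,k}}{\lambda_k},\quad
|\psi_k\rangle=\sum_xs_{x,k}|x\rangle.$$
Let $P_k=I-|\psi_k\rangle\langle\psi_k|$. For $k<K$ let $D_k$ be the
diagonal matrix with entries $d_{x,k}=v_{x,k+1}/v_{x,k}$, where
$0/0=0$. Since the weights never increase,
\begin{equation}\label{filter}
0\leq D_k\leq I,\qquad D_k|\psi_k\rangle=\kappa_k|\psi_{k+1}\rangle,
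\end{equation}
where $\kappa_k=\lambda_{k+1}/\lambda_k\leq1$. The algorithm starts in
$|\psi_0\rangle$ and performs rounds $k=0,\dots,K-1$. Each round has
two steps.

The first step is a weakened query, with parameters $r_x\in[-1,1]$
chosen below. Conditioned on the index $x$, rotate the control qubit
from $|0\rangle$ to
$$\sqrt{\tfrac{1+r_x}{2}}\,|0\rangle+\sqrt{\tfrac{1-r_x}{2}}\,|1\rangle.$$
Then query, undo the rotation, and measure the control qubit. Outcome
$1$ leaves the index register in $|m\rangle$, so we read it and stop.
Outcome $0$ multiplies the amplitude of $|m\rangle$ by $r_m$ and
changes no other amplitude.

The second step uses no query. It is the measurement with operators
\begin{align*}
\Gamma&=|\psi_{k+1}\rangle\langle\psi_k|-P_{k+1}D_kP_k,\\
M_x&=(1-d_{x,k}^2)^{1/2}\,\langle x|P_k\qquad(1\leq x\leq N),\\
M_0&=\langle\psi_{k+1}|D_kP_k.
\end{align*}
These form a measurement because
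\begin{align*}
\Gamma^\dagger\Gamma+M_0^\dagger M_0&=|\psi_k\rangle\langle\psi_k|+P_kD_k^2P_k,\\
\textstyle\sum_{x\geq1}M_x^\dagger M_x&=P_k(I-D_k^2)P_k.
\end{align*}
When $D_k=I$, the operator $\Gamma$ is Grover's reflection. On outcome
$\Gamma$ we go on to the next round. On outcome $x\geq1$ we test $x$
with one query, and stop if it is marked. A negative test or the
outcome $M_0$ is called a {\it miss}. After a miss we abandon the
rounds and run a backup search, described at the end.

Fix $m$ and omit it as a subscript. Suppose the running vector before
round $k$ is $A_k|\psi_k\rangle+B_k|m\rangle$ with $A_k,B_k\geq0$. The
first step changes it to $A_k|\psi_k\rangle-\tilde B_k|m\rangle$, where
$A_ks_k-\tilde B_k=r_m(A_ks_k+B_k)$. By the choice of $r_m$ we can
obtain any value
\begin{equation}\label{range}
0\leq\tilde B_k\leq B_k+2A_ks_k.
\end{equation}
Each $r_x$ is computed in advance as if $x$ were marked, so this choice
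needs no knowledge of $m$. By (\ref{filter}),
$P_{k+1}D_kP_k=P_{k+1}D_k$. Hence $\Gamma$ produces
$A_{k+1}|\psi_{k+1}\rangle+B_{k+1}|m\rangle$ with
\begin{equation}\label{rec}
\begin{split}
B_{k+1}&=d_k\tilde B_k,\\
A_{k+1}&=A_k-s_k\tilde B_k-s_{k+1}B_{k+1}.
\end{split}
\end{equation}

We claim that the parameters can be chosen so that
\begin{equation}\label{inv}
A_k=g_k\,a(u_k),\qquad B_k=g_k\,v_k\,y(u_k),
\end{equation}
with $1=g_0\geq g_1\geq\dots\geq0$. This holds for $k=0$. For the
induction step put $h=v_k^2/\lambda_k+v_{k+1}^2/\lambda_{k+1}$. Since
$w$ and $R$ are nonincreasing and $y$ is nondecreasing,
\begin{align*}
a(u_k)-a(u_{k+1})&=\int_{u_k}^{u_{k+1}}w^2y\,du\\
&\leq\frac{2v_{k+1}^2}{\lambda_k}\,y(u_{k+1})\leq h\,y(u_{k+1}).
\end{align*}
So there is $g_{k+1}\in[0,g_k]$ with
$$g_k\,a(u_k)=g_{k+1}\,[a(u_{k+1})+h\,y(u_{k+1})].$$
Choose $\tilde B_k=g_{k+1}v_ky(u_{k+1})$. This satisfies (\ref{range})
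because $y(u_{k+1})\leq y(u_k)+2a(u_k)/\lambda_k$, and then (\ref{rec})
gives (\ref{inv}) for $k+1$. In particular $A_K=0$. If all rounds are
completed, reading the index register gives $m$ with certainty.

We now count the rounds. Put $b_k=w(u_k)y(u_k)$, so that
$d_kB_k\leq b_k$. By (\ref{range}) and (\ref{rec}),
\begin{equation}\label{bbound}
B_{k+1}\leq b_k+2A_kd_ks_k.
\end{equation}
We have $d_ks_k\leq s_{k+1}$ by (\ref{filter}), and also
$d_ks_kB_{k+1}\leq s_k\tilde B_k$. With $A_k\leq1$ and (\ref{rec}),
these give
\begin{align*}
B_{k+1}^2-b_k^2&\leq2B_{k+1}(B_{k+1}-b_k)\\
&\leq4d_ks_kB_{k+1}\leq2(A_k-A_{k+1}).
\end{align*}
The squared norm of the running vector before round $k+1$ is thus at
most
\begin{multline*}
(A_{k+1}+s_{k+1}B_{k+1})^2+B_{k+1}^2\\
\leq A_k^2+b_k^2+2(A_k-A_{k+1})\\
\leq S(u_k)+2(A_k-A_{k+1}).
\end{multline*}
Summing over $k$ and averaging over $m$, we find that the mean number
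of rounds is at most $\Lambda+2$, where $\Lambda=\sum_{k<K}\lambda_k$.
On the other hand, $\sum_{k<K}R(u_{k+1})\geq\Lambda-2$, and so
\begin{align*}
\frac{\Phi+\epsilon}{2}&\geq\sum_{k<K}\frac{R(u_{k+1})^2}{\lambda_k}\\
&\geq\sum_{k<K}[2R(u_{k+1})-\lambda_k]\geq\Lambda-4.
\end{align*}
At most one test query is made before the algorithm stops or misses.
Apart from the backup search, the mean number of queries is therefore
at most $(\Phi+\epsilon)/2+7$.

It remains to bound the cost of misses. A miss in round $k$ has
probability $\tilde B_k^2f_{m,k}$, where
$$f_{m,k}=s_{m,k}^2\sum_{x\neq m}(1-d_{x,k}^2)s_{x,k}^2+\big|M_0|m\rangle\big|^2.$$
By (\ref{filter}), $\sum_x(1-d_{x,k}^2)s_{x,k}^2=1-\kappa_k^2$ and
$\|P_kD_k\psi_{k+1}\|^2\leq1-\kappa_k^2$. Hence
\begin{equation}\label{miss}
\sum_mf_{m,k}\leq2(1-\kappa_k^2)\leq4\,\frac{\lambda_k-\lambda_{k+1}}{\lambda_k}.
\end{equation}
From (\ref{range}) and (\ref{bbound}) we get
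$\tilde B_k\leq b_{k-1}+4a(u_{k-1})s_k$, which also holds for $k=0$.
From (\ref{rec}) we get $s_k\tilde B_k\leq A_k\leq a(u_{k-1})$.
Therefore
$$\tilde B_k^2\leq b_{k-1}\tilde B_k+4a(u_{k-1})^2
\leq\tfrac{1}{16}\tilde B_k^2+4S(u_{k-1}),$$
and so $\tilde B_k^2\leq5S(u_{k-1})$. Since $S\leq1$ and
$p_mS(u_{k-1})\leq\lambda_k$,
\begin{equation}\label{small}
\sqrt{p_m}\,\tilde B_k^2\leq5\min(\sqrt{p_1},\sqrt{\lambda_k}).
\end{equation}

As the backup we use the geometric search of \cite{MONTANARO09}, with
consecutive blocks of sizes $1,4,16,\dots$. A block of at most $4^j$
items with at most one marked item can be searched with certainty using
$\lceil\frac{\pi}{4}2^j\rceil+1\leq2^j+1$ queries
\cite{BHMT02,MONTANARO09}, and block $0$ needs only one. If $m$ lies in
block $j$, then $4^j\leq3m$, and the number of queries is at most
$$2^{j+1}+j-1\leq\tfrac94\,2^j\leq4\sqrt{m}\leq4/\sqrt{p_m}.$$
By (\ref{miss}) and (\ref{small}), the mean cost of the backup is at
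most
\begin{multline*}
80\sum_{k<K}\min(\sqrt{p_1},\sqrt{\lambda_k})\,
\frac{\lambda_k-\lambda_{k+1}}{\lambda_k}\\
\leq80\int_0^1\min(\sqrt{p_1},\sqrt{\lambda})\,\frac{d\lambda}{\lambda},
\end{multline*}
because the integrand is decreasing. The integral equals
$\sqrt{p_1}\,(2+\ln(1/p_1))$, which is at most $2$. Letting
$\epsilon\to0$ finishes the proof. \hfill $\Box$

The same program governs Hamiltonian evolution. This does not follow by
simulating the algorithm above, since generating $O_m$ from (\ref{ham})
takes time $\pi$ and would lose a factor $\pi/2$.

\begin{Theorem}
For every $N$ and every distribution $p$,
$$\Phi(p)-\pi\leq T(p)\leq\big(\sqrt{\Phi(p)}+2\sqrt{\pi}\big)^2.$$
\end{Theorem}

{\it Proof.} For the lower bound, let the algorithm check its answer as
before, which takes time $\pi$. Define $|\chi\rangle$, $|\xi\rangle$,
$S$ and $z$ as in the previous proof, now as functions of $t$. Free
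operations do not change $z$. Between them, with
$V_m=|m\rangle\langle m|\otimes G$,
$$\frac{d}{dt}\langle\chi|\xi\rangle=i\langle\chi|V_m|\xi\rangle.$$
The component of $|\xi\rangle$ along $|\chi\rangle$ changes only the
phase of $\langle\chi|\xi\rangle$, because $\langle\chi|V_m|\chi\rangle$
is real. So $|\dot z|\leq\omega_m\sqrt{S-z^2}$ almost everywhere, where
$\omega_m=\|V_m\chi\|$ and $\sum_m\omega_m^2\leq1$. Let
$a(t)=\min_{t'\leq t}z(t')$. Almost everywhere, either $\dot a=0$, or
$a=z$ and $\dot a=\dot z$. Thus the triples $(a,S,\omega_m)$ form a
plan whose cost is the mean time, and $\Phi\leq T+\pi$.

For the upper bound we carry out a staged plan exactly, skipping the
evolution in any stage of length zero. For stage $j$ put
$s_x=\theta_{x,j}/\|\theta_j\|$ and $|\psi\rangle=\sum_xs_x|x\rangle$.
We use the Hamiltonian of Farhi and Gutmann \cite{FG98},
$$H=I-|\psi\rangle\langle\psi|-|m\rangle\langle m|.$$
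It satisfies $H|\psi\rangle=-s_m|m\rangle$ and
$H|m\rangle=-s_m|\psi\rangle$. A state $a|\psi\rangle+ib|m\rangle$ with
real $a,b$ has squared norm $a^2+b^2$. In the time $\|\theta_j\|$ it
keeps this form, while $(a,b)$ turns through $\theta_{m,j}$.

Between stages we use a flag qubit to pass between
$$(a|\psi\rangle+ib|m\rangle)|0\rangle\quad\mbox{and}\quad
a|\psi\rangle|0\rangle+b|m\rangle|1\rangle.$$
These differ only in the flag vector attached to $|m\rangle$, which is
$(as_m+ib)|0\rangle$ in the first form and $as_m|0\rangle+b|1\rangle$
in the second. The two flag vectors have equal norms. So either can be
taken to the other by a unitary $e^{2\pi iG_m}$ with $0\leq G_m\leq I$,
and $G_x$ can be computed in advance for every $x$. To apply it, copy
the index coherently into the workspace, evolve for the time $2\pi$
with $H_D=0$ and $G=\sum_x|x\rangle\langle x|\otimes G_x$, and undo the
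copy.

In the second form we prepare the next stage for free. On flag $0$ we
replace $|\psi\rangle$ by the next such vector. On flag $1$ we make a
weak measurement that either multiplies $|x\rangle|1\rangle$ by the
factor by which the plan reduces $b_x$, or stops with output $x$. Only
$m$ can be output. We start with $a=1$ and $b=0$. After the last stage
$a=0$, and we read the index register.

Stage $j$ is reached with mean probability $R_j$, so the mean time is
at most $\sum_jR_j(\|\theta_j\|+4\pi)$. Using (\ref{sample}) with
$n\to\infty$ and $C\to\Phi$, we get $T\leq(L+4\pi)(1+\Phi/L)$. Now take
$L=\sqrt{4\pi\Phi}$. \hfill $\Box$

Theorems 2 and 3 reduce both search problems to the evaluation of
$\Phi$, and for this a finite convex program is enough. Take $n=3N+1$
and minimize $\sum_{j<n}R_j+\frac{\pi}{2}\sqrt{N}R_n$ over staged plans
with $\|\theta_j\|^2\leq1$ for $j<n$. There are $O(N^2)$ variables. The
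constraints are convex, since $\theta_{x,j}^2$ is the minimum of the
convex functional $\int_0^1\dot a^2/(S_{x,j}-a^2)$ over paths from
$a_{x,j-1}$ to $a_{x,j}$. A single stage shows that
$\Phi\leq\frac{\pi}{2}\sqrt{N}$, so by (\ref{sample}) with $L=1$ the
infimum lies between $\Phi$ and $\Phi+2$.

To obtain closed forms we use two extremal tracks. Let
$\vartheta=1.393\ldots$ be the root of $\tan\vartheta=4\vartheta$ in
$(0,\pi/2)$, and put
\begin{gather*}
\gamma=\frac{\pi}{4}+\frac12,\qquad c_-=\frac{3\gamma}{4}=0.964\ldots,\\
c_+=(1+2\cos^2\vartheta)\sqrt{\vartheta^2+\tfrac{3}{16}}=1.550\ldots.
\end{gather*}
For a track we write $\tau=\int_0^\infty S\,dt$ and
$E=\int_0^\infty\omega^2\,dt/t$. Stretching the time axis by a factor
$\sigma$ multiplies $\tau$ by $\sigma$, the speed by $1/\sigma$, and
$E$ by $1/\sigma^2$.

\begin{Theorem}
(i) Any $k$ tracks with $\sum_x\omega_x^2\leq1$ satisfy
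$\sum_x\tau_x\geq\gamma k^{3/2}$. There is a track with $\omega=1$ and
$\tau=\gamma$.

(ii) Any track with $\tau<\infty$ satisfies $\tau^2E\geq2c_+^2$.
Equality holds for a track with $\omega=2\vartheta t$ for $t<1$ and
$\omega=\sqrt3/(2t)$ for $t\geq1$.
\end{Theorem}

{\it Proof.} We use a common test of optimality. Let $\lambda(t)>0$ be
a weight, with $1/\lambda$ bounded on bounded intervals. Suppose a
track $(\alpha,S_*,\omega_*)$, with $b_*=(S_*-\alpha^2)^{1/2}$ and
$y=\int_0^t\alpha/\lambda$, satisfies
\begin{equation}\label{test}
-\dot\alpha=\omega_*b_*,\quad b_*=\lambda\omega_*y,\quad
\lambda y^2\leq1,
\end{equation}
with $\lambda y^2=1$ wherever $S_*<1$, and $y\to\infty$. We claim that
it minimizes $\int(S+\lambda\omega^2)$, provided its own value is
finite.

Put $\rho=1/(\lambda y^2)\geq1$. For any track,
\begin{align*}
2\frac{d}{dt}\frac{1-a}{y}&\leq\frac{2\omega b}{y}-2\rho\alpha(1-a)\\
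&\leq\lambda\omega^2+\rho\,[S-a^2-2\alpha(1-a)]\\
&\leq\lambda\omega^2+\rho\,[S-1+(1-\alpha)^2]\\
&\leq\lambda\omega^2+S-1+\rho(1-\alpha)^2,
\end{align*}
where the third line drops $-\rho(a-\alpha)^2$. For the starred track
all four lines are equalities. Subtracting gives
$$2\frac{d}{dt}\frac{\alpha-a}{y}\leq
(S+\lambda\omega^2)-(S_*+\lambda\omega_*^2).$$
The quotient $(\alpha-a)/y$ vanishes at infinity. It also vanishes as
$t\to0$, since any track with $\int\lambda\omega^2<\infty$ has
$$1-a(t)\leq\frac12\Big(\int_0^t\omega\Big)^2
\leq\frac12\int_0^t\lambda\omega^2\int_0^t\frac1\lambda=o(y).$$
Integration proves the claim.

For (i), take $\omega_*=1$, $S_*=\min(1,e^{\pi/2-2t})$ and
$\lambda=S_*/2$. Let $\alpha=\cos t$ for $t\leq\pi/4$ and
$\alpha=\sqrt\lambda$ afterwards. This is the continuous form of the
schedule of Fang and Heunen \cite{FH26}. We find $y=2\sin t$ for
$t\leq\pi/4$ and $y=\lambda^{-1/2}$ afterwards, so the test applies,
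and $\int S_*=\gamma$. Stretch the $k$ given tracks by $1/\sqrt{k}$ and
add the resulting inequalities. This gives
$$\frac{1}{\sqrt{k}}\sum_x\tau_x+k\int\lambda\geq
k\Big(\gamma+\int\lambda\Big),$$
which is (i).

For (ii), take $\lambda=4\cos^2\vartheta/t$ and the speed in the
statement. For $t<1$ let $\alpha=\cos(\vartheta t^2)$ and $S_*=1$. Using
$\tan\vartheta=4\vartheta$, we get
$$y=\frac{\sin(\vartheta t^2)}{\sin2\vartheta},\qquad
\lambda y^2=\frac{\sin^2(\vartheta t^2)}{t\sin^2\vartheta}.$$
The last function has logarithmic derivative $(4z\cot z-1)/t\geq0$,
where $z=\vartheta t^2\leq\vartheta$, so it increases to $1$. For
$t\geq1$ let $\alpha=t^{-3/2}\cos\vartheta$ and $S_*=4\alpha^2<1$. Then
$b_*=\sqrt3\,\alpha$ and $y=\lambda^{-1/2}$. In both ranges
(\ref{test}) follows by substitution. This track has
$$\tau_*=1+2\cos^2\vartheta,\qquad E_*=2\vartheta^2+\tfrac38,$$
so $\tau_*^2E_*=2c_+^2$. Any other track can be stretched until
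$\tau=\tau_*$, without changing $\tau^2E$. The test then gives
$E\geq E_*$. \hfill $\Box$

This gives the sharp form of (\ref{mont}).

\begin{Theorem}
Let $\mu=\sum_xp_x\sqrt{x}$. Then
$$2c_-\mu-1\leq\Phi(p)\leq2c_+\mu+3,$$
and consequently
$$c_-\mu-3\leq Q(p)\leq c_+\mu+169.$$
Both $c_-$ and $c_+$ are best possible. As $N\to\infty$, the ratio
$Q(p)/\mu$ tends to $c_-$ for $p_x=1/N$, and to $c_+$ for
$p_x\propto x^{-3/2}$.
\end{Theorem}

{\it Proof.} Put $p_{N+1}=0$. For any plan, summation by parts and
Theorem 4(i) give
\begin{equation}\label{abel}
\begin{split}
\sum_xp_x\tau_x&\geq\gamma\sum_k(p_k-p_{k+1})k^{3/2}\\
&=\gamma\sum_xp_x[x^{3/2}-(x-1)^{3/2}].
\end{split}
\end{equation}
The bracket is at least $\frac32\sqrt{x}-\frac12$, which proves the
lower bound on $\Phi$.

For the upper bound, let $\sigma^2=2E_*=4\vartheta^2+\frac34$. Give
item $x$ the extremal track of Theorem 4(ii), stretched by
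$\sigma\sqrt{x}$. Then $\tau_x=2c_+\sqrt{x}$. With $z=t^2/\sigma^2$,
$$F(t)=\frac{1}{\sigma^2}\Big[4\vartheta^2z\sum_{z<x\leq N}\frac{1}{x^2}
+\frac34\,\frac{\min(N,\lfloor z\rfloor)}{z}\Big].$$
For $l=\lfloor z\rfloor+1$ we have
$\sum_{x\geq l}x^{-2}\leq l^{-1}+l^{-2}$. Hence
$F\leq1+1/l\leq1+\min(1,\sigma^2/t^2)$, and $\int_0^tF\leq t+2\sigma$.
Now (\ref{clock}) applies with $\delta=\sigma<3$. The bounds on $Q$
follow from Theorem 2.

For $p_x=1/N$, Theorem 4(i) and its track stretched by $\sqrt{N}$ give
$\Phi=\gamma\sqrt{N}$, while $\mu\sim\frac23\sqrt{N}$. So
$Q/\mu\to c_-$.

Finally let $p_x=x^{-3/2}/Z$, so that $\mu\sim Z^{-1}\ln N$. Take a
plan of cost $C\leq\Phi+1$. At the time $t_1=\sqrt{N}\ln N$, freeze
every $S_x$ and turn every vector with speed $1/\sqrt{N}$ until
$a_x=0$. Then set $S_x=\omega_x=0$. This takes at most
$\frac{\pi}{2}\sqrt{N}$, and $R(t_1)\leq C/t_1$. Also delay the whole
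plan by one unit of time. The new plan costs at most $(1+o(1))\Phi$,
and
$$\sum_xE_x\leq\ln\big(1+t_1+\tfrac{\pi}{2}\sqrt{N}\big)
=(\tfrac12+o(1))\ln N.$$
By Theorem 4(ii), $\sum_x\tau_x^{-2}\leq(1+o(1))\ln N/(4c_+^2)$.
H\"older's inequality gives
$$\sum_x\frac1x\leq\Big(\sum_xx^{-3/2}\tau_x\Big)^{2/3}
\Big(\sum_x\tau_x^{-2}\Big)^{1/3}.$$
Therefore $\sum_xx^{-3/2}\tau_x\geq(2c_+-o(1))\ln N$, that is,
$\Phi\geq(2c_+-o(1))\mu$. With the upper bound and Theorem 2, this
gives $Q/\mu\to c_+$. \hfill $\Box$

Some examples show what these theorems add. For the uniform distribution
we recover $Q=(\frac{\pi}{8}+\frac14)\sqrt{N}+O(1)$. This case is due
to \cite{FH26,SENGE26}, and the constant $c_-$ follows from it by the
summation in (\ref{abel}). The constant $c_+$ does not come from the
uniform case, since its plan keeps changing the relative weights of the
items.

To compare with \cite{WY04}, give item $x$ the track of Theorem 4(i)
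stretched by $1/\sqrt{p_x}$. This shows that
$\Phi\leq\gamma\sum_x\sqrt{p_x}$ with $\gamma=1.285\ldots$, against the
coefficient $\pi/(2\varepsilon)$ of the adiabatic algorithm. In the
example of \cite{WY04}, two halves of the database have probabilities
$0.8$ and $0.2$. The adiabatic mean time is about
$1.49\sqrt{N}/\varepsilon$, while this bound and (\ref{abel}) place
$\Phi$ between $1.05\sqrt{N}$ and $1.22\sqrt{N}$. For
$p_x\propto x^{-3/2}$ the adiabatic formula grows as $N^{1/4}$. Here
the order $\ln N$ was known from \cite{MONTANARO09}, and we obtain
$$Q(p)\sim\frac{c_+\ln N}{\zeta(3/2)},\qquad
T(p)\sim\frac{2c_+\ln N}{\zeta(3/2)}.$$

The upper constant can be reached knowing only the order of the items.
For each $N$ there is a single algorithm that uses at most
$c_+\sqrt{m}+170$ expected queries for every $m$. Indeed, the vectors
of expected costs form a convex set, because algorithms can be mixed at
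random. If no such algorithm existed, a separating hyperplane would
give a distribution $p$ under which every algorithm has mean cost at
least $\sum_xp_x(c_+\sqrt{x}+170)$. After a small perturbation that
makes $p$ positive, this contradicts Theorem 5, since sorting $p$ can
only decrease $\sum_xp_x\sqrt{x}$.

To summarize, one convex program gives the optimal mean cost of quantum
search under any a priori probability. It is accurate to an additive
constant for queries and to $O(\sqrt{\Phi})$ for Hamiltonian evolution,
and it yields the best constants in Montanaro's bounds. We have counted
only the use of the oracle, and not the other gates or the classical
work of preparing a plan. Our Hamiltonian algorithm uses measurements
and does not follow a ground state. We leave open whether its error
term can also be reduced to a constant.

\end{document}
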